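\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\ev}{\varepsilon}

\begin{document}

\title[Subdivided caterpillars]{Subdivided caterpillars with no vertex of degree three are distinguished by their chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked whether a tree can be recovered from its chromatic symmetric function. We study the trees whose vertices of degree at least three lie on one path, that is, the subdivisions of caterpillars. We prove that two such trees are isomorphic if they have the same chromatic symmetric function and no vertex of degree three. The number of branch vertices and the lengths of the subdivided edges are arbitrary. We prove the same for the trees obtained by attaching copies of any one rooted tree to a path. This gives a short proof for ordinary caterpillars and extends the known result on proper $q$-caterpillars.
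\end{abstract}
\maketitle

\section{Introduction}

The chromatic symmetric function $X_G$ of Stanley \cite{Sta} counts the proper colorings of a graph $G$ by the sizes of their color classes. Different graphs can share it, but no two non-isomorphic trees are known to do so. Stanley's question is whether this always holds: \emph{does $X_T$ determine the tree $T$?} On trees, $X_T$ carries the same information as the $U$-polynomial of Noble and Welsh \cite{NW}. The answer is affirmative up to $29$ vertices \cite{HJ} and up to diameter five \cite{GOT}. Orellana and Tomba \cite{OT} have reduced the question to trees in which every internal vertex is adjacent to a leaf.

Much of the work on this question concerns trees that are organized along a path. A \emph{branch vertex} is a vertex of degree at least three. Following Crew \cite{Crew}, the \emph{trunk} of a tree that is not a path is the smallest subtree containing all its branch vertices. The components left by deleting the trunk are paths, called \emph{twigs}, and the \emph{length} of a twig is its number of vertices. We call the tree a \emph{subdivided caterpillar} if its trunk is a path.

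Martin, Morin and Wagner \cite{MMW} settled the trees with one branch vertex, and Wang, Yu and Zhang \cite{WYZ} those with two. Aliste-Prieto and Zamora \cite{AZ} settled proper caterpillars, using a classification due to Billera, Thomas and van Willigenburg \cite{BTW}. Loebl and Sereni \cite{LS} extended this to all caterpillars. Arunkumar, Narayanan, Rao and Sawant \cite{ANRS} treated proper $q$-caterpillars, which are obtained by attaching at least one path of a fixed length $q$ to every vertex of a path. Thus these results either allow at most two branch vertices or attach paths of a single length. Part (a) below needs neither assumption.

Given a rooted tree $H$, an \emph{$H$-caterpillar} consists of a path $v_1\cdots v_s$ and, for each $i$, some number $n_i\geq0$ of copies of $H$ whose roots are joined to $v_i$, where $n_1,n_s\geq1$.

\begin{mainresult}
Let $T$ and $T'$ be trees with $X_T=X_{T'}$. Then $T\cong T'$ in each of the following cases:
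\begin{enumerate}[(a)]
\item both are subdivided caterpillars with no vertex of degree three;
\item both are $H$-caterpillars for the same rooted tree $H$.
\end{enumerate}
\end{mainresult}

In part (b), a single vertex $H$ gives the caterpillars, and a path $H$ gives the $q$-caterpillars with no properness condition on the inner vertices. We do not settle Stanley's question, even for all subdivided caterpillars: vertices of degree three are covered only through part (b). As in \cite{AZ}, the Main Result compares trees within a class. Corollary \ref{cor:unique} gives cases in which $T'$ may be any tree.

The proofs compare the two trees through their \emph{arms}, the subtrees cut off by the edges of the central path. A logarithmic form of the $U$-polynomial gives one relation among the arms for each size. For part (a), we show that the first difference between $T$ and $T'$ consists of one arm in each tree, on opposite sides. We then show that the following arms can compensate for it in only one way, and that this compensation must eventually fail. For part (b), the relations describe a lattice walk that can never return to its starting point. Neither proof uses \cite{BTW}. The idea of treating subtrees in order of size goes back to \cite{LS}, and derivatives of $X_T$ were applied to trees with a path as trunk in \cite{WYZ}.

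Section 2 derives the relations among arms. Sections 3.1--3.3 prove part (a), and Section 3.4 proves part (b).

\section{Trees versus their arms}

\subsection{The $U$-polynomial and the subtree polynomial}

The \emph{size} $|T|$ of a forest $T$ is its number of vertices. Its $U$-polynomial is
\[U_T=\sum_{A\subseteq E(T)}\ \prod_{Z}x_{|Z|},\]
where $Z$ runs over the components of $(V(T),A)$. We give $x_k$ degree $k$, so that $U_T$ is homogeneous of degree $|T|$. By \cite[Theorem 2.5]{Sta}, the substitution $x_k=-p_k$ turns $U_T$ into $(-1)^{|T|}X_T$, so we may work with $U_T$. From the definition,
\begin{equation}\label{eq:der}
\frac{\partial U_T}{\partial x_k}=\sum_{|Z|=k}U_{T-Z},
\end{equation}
where the sum is over the subtrees $Z$ of size $k$.

Let $u$ and $w$ be indeterminates. Let $\ev$ be the ring homomorphism with $\ev(x_k)=w(1-w)^{k-1}$, and put $\delta P=\sum_k u^k\,\ev(\partial P/\partial x_k)$. Then $\delta(PQ)=\ev(P)\,\delta Q+\ev(Q)\,\delta P$. For every tree $T$, the binomial theorem and \eqref{eq:der} give
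\begin{equation}\label{eq:eval}
\ev(U_T)=w,\qquad \delta U_T=S_T:=\sum_Z u^{|Z|}w^{d(Z)}.
\end{equation}
Here $Z$ runs over the non-empty subtrees, and $d(Z)$ is the number of edges with exactly one end in $Z$. This is a form of the subtree polynomial, which is known to be determined by $X_T$ \cite{MMW,WYZ,AMWZ}.

A \emph{limb} of a tree $T$ is a component of $T-e$ for some edge $e$, rooted at its end of $e$. By the limbs of a \emph{rooted} tree we mean only those that avoid the root, and we call the maximal ones its \emph{children}. When we speak of $U$, $S$, the leaves, the trunk or the twigs of a rooted tree, we forget the root.

For a rooted tree $B$, let $r_B$ be the part of $S_B$ coming from the subtrees that contain the root, and let $f_B=r_B+w$. Then
\begin{equation}\label{eq:root}
r_B=u\prod_{C\text{ child of }B}f_C,\qquad S_B=r_B+w\sum_{E\text{ limb of }B}r_E .
\end{equation}
For a path of size $k$ rooted at an end, $f_B$ equals $f_k:=u^k+w(1+u+\dots+u^{k-1})$. We put $f_0=1$, so that $f_k=uf_{k-1}+w$. For an unrooted tree $T$ and a rooted tree $B$, the coefficients of $w$ are
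\begin{equation}\label{eq:linear}
[w]S_T=\sum_{E\text{ limb of }T}u^{|E|},\qquad [w]r_B=\sum_{E\text{ limb of }B}u^{|B|-|E|}.
\end{equation}

The next lemma is a version of a theorem of Gordon and McMahon \cite{GM}; see also \cite{CG}.

\begin{lemma}\label{l:rooted}
If $r_B=r_{B'}$, then $B$ and $B'$ are isomorphic rooted trees.
\end{lemma}
\begin{proof}
As a polynomial in $u$, each $f_C$ is monic, is congruent to $u^{|C|}$ modulo $w$, and has constant term $w$. It is therefore irreducible by Eisenstein's criterion. By \eqref{eq:root}, $r_B$ determines the multiset of the polynomials $r_C$ of its children, and we conclude by induction.
\end{proof}

\begin{lemma}\label{l:change}
Let $B$ and $B'$ be rooted trees with $S_B=S_{B'}$. Obtain $Y$ and $Y'$ from them by deleting the same multiset $\mathcal D$ of children and adding the same multiset $\mathcal A$ of children. Then
\[S_Y-S_{Y'}=(r_B-r_{B'})(\psi-1),\qquad\text{where }\psi=\prod_{E\in\mathcal A}f_E\Big/\prod_{E\in\mathcal D}f_E .\]
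\end{lemma}
\begin{proof}
By \eqref{eq:root}, $S_Y-S_B$ equals $r_B(\psi-1)$ plus a term that depends only on $\mathcal A$ and $\mathcal D$.
\end{proof}

\subsection{Trunks and twigs}

We say that two trees have \emph{the same twigs} if their multisets of twig lengths are equal. The last assertion of the next lemma is due to Crew \cite{Crew}.

\begin{lemma}\label{l:top}
Let $Y$ be a tree of size $N$ that is not a path, with $\ell$ leaves and a trunk of size $s$. Then $\deg_wS_Y=\ell$, and
\[\tp(Y):=[w^\ell]S_Y=u^s\prod_{\tau}(1+u+\dots+u^{\tau-1}),\]
where $\tau$ runs over the twig lengths. This polynomial is monic of degree $N-\ell$ and satisfies $p(u)=u^{s+N-\ell}p(1/u)$. Together with $\ell$, it determines $s$ and the twigs. In particular, $S_Y$ determines them.
\end{lemma}
\begin{proof}
Each component of $Y-Z$ contains a leaf of $Y$, so $d(Z)\leq\ell$. Equality holds exactly when $Z$ is obtained by deleting a non-empty terminal segment from every twig. This gives the formula. From $\ell$ and $\tp(Y)$ we obtain $s$ and $\prod_\tau(1-u^\tau)$, and this product reveals the lengths $\tau$ in increasing order.
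\end{proof}

Let $t_j(Y)$ be the number of twigs of length at least $j$. The edges outside the trunk contribute
\[\theta(Y)=\sum_{j=1}^{N-1}t_j(Y)(u^j+u^{N-j})\]
to $[w]S_Y$.

\begin{lemma}\label{l:twigs}
Let $Y$ and $Y'$ be trees of size $N$ that are not paths. If $\theta(Y)=\theta(Y')$, then they have the same twigs.
\end{lemma}
\begin{proof}
The numbers $e_j=t_j(Y)-t_j(Y')$ satisfy $e_{N-j}=-e_j$. Suppose that they are not all zero, let $j$ be the largest index with $e_j\neq0$, and assume that $e_j>0$. Then $j>N/2$ and $Y$ has a twig of length at least $j$, so $k=N-j\geq3$. Since $e_k<0=e_{k-1}$, the tree $Y$ also has a twig of length exactly $k-1$. These two twigs contain at least $N-1$ vertices. This leaves no room for the trunk and a third twig.
\end{proof}

\subsection{Decorated paths and their arms}

We now use formal power series in the $x_k$. For a rooted tree $B$, put
\[P_B=\sum_{Z\ni\text{ root}}U_{B-Z}=\prod_{C\text{ child of }B}(P_C+U_C),\qquad \kappa_B=\log\Big(1+\frac{U_B}{P_B}\Big).\]
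By induction,
\begin{equation}\label{eq:logP}
\log P_B=\sum_{E\text{ limb of }B}\kappa_E .
\end{equation}
The lowest homogeneous component of $\kappa_B$ is $U_B$. If $|B|\geq2$ and $B$ has $\ell$ limbs of size one, then
\begin{equation}\label{eq:kappa}
\kappa_B=U_B-\ell\,x_1U_B+(\text{terms of degree at least }|B|+2).
\end{equation}

A \emph{decorated path} is a tree with a chosen path $v_1\cdots v_s$, its \emph{spine}. The limbs that remain after deleting the spine are its \emph{hanging trees}. The limbs cut off by spine edges are its \emph{arms}. For $1\leq i<s$, let $B_i$ be the \emph{left} arm with spine vertices $v_1,\dots,v_i$, and let $B_i^*$ be the \emph{right} arm with $i$ spine vertices. Put $m_0=1$ and
\[m_i=\frac{w}{u^i\prod_H f_H},\]
where $H$ runs over the hanging trees in $B_i$. Define $m_i^*$ from the right in the same way.

When two trees $T$ and $T'$ are compared, the sign $\pm$ is $+$ for the arms of $T$ and $-$ for the arms of $T'$.

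\begin{proposition}\label{p:arms}
Let $T$ and $T'$ be decorated paths of size $n$ with $U_T=U_{T'}$. Suppose that they have the same multiset of hanging trees, the largest of which has size $h$. Then:
\begin{enumerate}[(i)]
\item the sum $\sum\pm\kappa_Y$ over all arms of $T$ and $T'$ has no term of degree less than $n-h$;
\item the rational function $\sum_{i+j<s}m_im_j^*$ is the same for $T$ and $T'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G$ be the product of $P_H+U_H$ over all hanging trees, and let $G_i$ be the product over those in $B_i$. Put $M_0=1$ and $M_i=U_{B_i}/G_i$, and define $M_j^*$ likewise. The subtrees $Z$ that meet the spine exactly in $v_{i+1},\dots,v_{s-j}$ contribute $GM_iM_j^*$ to $\sum_ZU_{T-Z}$. Those that miss the spine contribute terms of degree at least $n-h$. If $i+j\geq s$, then $M_iM_j^*$ has no term of degree less than $n$. By \eqref{eq:der}, the identity
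\[\sum_k\frac{\partial U_T}{\partial x_k}=G\,(M_0+\dots+M_{s-1})(M_0^*+\dots+M_{s-1}^*)\]
therefore holds in all degrees less than $n-h$. Since $P_{B_i}=G_i(M_0+\dots+M_{i-1})$, the sum $\sum_i\kappa_{B_i}$ telescopes to $\log(M_0+\dots+M_{s-1})$. Taking logarithms proves (i).

In $S_T$, the same subtrees contribute $m_im_j^*\,u^s\prod_Hf_H$, where the product is over all hanging trees. The contribution of the subtrees that miss the spine depends only on the multiset of hanging trees. This proves (ii).
\end{proof}

\section{Proof of the main result}

\subsection{The smallest arms that differ}

Until the end of Section 3.3, we suppose that $T$ and $T'$ are non-isomorphic subdivided caterpillars of size $n$, with no vertex of degree three and with $U_T=U_{T'}$. We take their trunks as spines. By Lemma \ref{l:top} they have the same twigs, so Proposition \ref{p:arms} applies, with $h$ the largest twig length.

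Every arm has the form $Cg$. Here $C$ is the preceding arm on the same side, possibly empty, and $g$ is the multiset of twigs at the root. The multiset $g$ has at least three elements if $C$ is empty, and it never has exactly one. Hence every arm has at least four vertices and is not a path.

We call the arm \emph{bare} if $g$ is empty. The twigs of $T$ or $T'$ that lie in an arm are its \emph{hanging twigs}. If an arm is not bare, then these are all its twigs, and its trunk is its part of the spine. A bare arm has one further twig, which contains the root.

We write $Y^{(i)}$ for the rooted tree $Y$ followed by $i$ spine vertices without twigs. We write $Y^+$ for $Y$ with a new leaf attached to its root, the root being unchanged. Thus $Y^{(1)}$ and $Y^+$ differ only in the position of the root.

\begin{lemma}\label{l:sameprefix}
If two arms $Cg$ and $Cg'$ have the same size and $[w]S_{Cg}=[w]S_{Cg'}$, then $g=g'$.
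\end{lemma}
\begin{proof}
If one of them is bare, so is the other. Otherwise their trunk edges contribute equally to \eqref{eq:linear}, and Lemma \ref{l:twigs} applies.
\end{proof}

\begin{proposition}\label{p:first}
After reversing one or both spines, there is an integer $K<n/2$ such that:
\begin{enumerate}[(i)]
\item $T$ and $T'$ have the same left arms, and the same right arms, of size less than $K$;
\item the only arms of size $K$ are a left arm $B=Cg$ of $T$ and a right arm $B'=Dg'$ of $T'$;
\item $U_B=U_{B'}$ and $C\not\cong D$.
\end{enumerate}
\end{proposition}
\begin{proof}
An arm determines the smaller arms on its side, since they are its limbs that are not paths. So the multiset of arms below a given size determines the unordered pair formed by the largest such arm on each side. To find it, take a largest member, remove it together with the arms it contains, and take a largest remaining member.

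At most one spine vertex lies outside all arms of size at most $n/2$. These arms and the multiset of twigs therefore determine the tree. Hence there is a least $K\leq n/2$ for which the multisets of arms of size $K$ in $T$ and $T'$ differ, and we can arrange (i). Let $C$ and $D$ be the largest left and right arms of size less than $K$, possibly empty.

We have $K<n-h$, because an arm of size $K$ either misses a longest twig and a spine vertex, or contains a longest twig, in which case $h<K\leq n/2$. So Proposition \ref{p:arms}(i) gives $\sum\pm U_Y=0$ over the arms of size $K$. Applying $\ev$ shows that $T$ and $T'$ have equally many of them.

Suppose that each has two: $Y_1=Cg_1$ and $Y_2=Dg_2$ in $T$, and $Y_3=Cg_3$ and $Y_4=Dg_4$ in $T'$. By Lemma \ref{l:sameprefix}, each of the equalities $g_1=g_3$ and $g_2=g_4$ implies the other. So both fail, and no $Y_i$ is bare. We claim that
\begin{equation}\label{eq:union}
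g_1\cup g_2=g_3\cup g_4\quad\text{as multisets.}
\end{equation}
The trunk edges cancel in $\sum\pm[w]S_{Y_i}=0$, so $\sum\pm\theta(Y_i)=0$. By Lemma \ref{l:twigs}, the claim follows as soon as two of the $Y_i$ with opposite signs have the same twigs.

By Lemma \ref{l:top}, $\sum\pm\tp(Y_i)=0$, where the sum is over those $Y_i$ that have the most leaves. These polynomials are monic of the same degree, so there are two or four of them. If there are two, the claim follows.

Assume then that all four arms have $\ell$ leaves. A longest twig of $T$ misses one of the disjoint arms $Y_1,Y_2$ and at least two more vertices, so $K+1<n-h$. By Proposition \ref{p:arms}(i) and \eqref{eq:kappa}, we get $\sum\pm U_Y=0$ over the arms of size $K+1$. Each of these is one of the $Y_i^{(1)}$, and there are two, four or none of them.

If there are two, they have the same twigs, and so do the corresponding $Y_i$. If there are four, we use the identity $S_{Y^{(1)}}=S_Y+(f_1-1)r_Y+uw$ to get $\sum\pm r_{Y_i}=0$, and \eqref{eq:linear} gives \eqref{eq:union}.

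If there are none, every arm of size greater than $K$ has more than $\ell$ hanging twigs. Expand the identity in Proposition \ref{p:arms}(ii) in powers of $1/w$. The function $m_i$ or $m_i^*$ of an arm with $k$ hanging twigs is $O(w^{1-k})$, and $k\geq3$. After we cancel the common terms, the coefficient of $w^{1-\ell}$ gives $\sum\pm1/\tp(Y_i)=0$. Since also $\sum\pm\tp(Y_i)=0$, the pairs $\{\tp(Y_1),\tp(Y_2)\}$ and $\{\tp(Y_3),\tp(Y_4)\}$ have the same sum and the same product. They are therefore equal, and the claim is proved.

By \eqref{eq:union} and \eqref{eq:root}, we have $r_{Y_1}r_{Y_2}=r_{Y_3}r_{Y_4}$ and $r_{Y_1}+r_{Y_2}=r_{Y_3}+r_{Y_4}$. Lemma \ref{l:rooted} now gives $\{Y_1,Y_2\}=\{Y_3,Y_4\}$, contrary to the choice of $K$.

So each tree has exactly one arm of size $K$, which implies $K<n/2$. These two arms are not isomorphic and have the same $U$-polynomial. By Lemma \ref{l:sameprefix}, the arms preceding them are not isomorphic. In particular, they lie on opposite sides.
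\end{proof}

\subsection{The next arms}

We keep the notation of Proposition \ref{p:first}. By Lemma \ref{l:rooted},
\[\rho:=r_B-r_{B'}\]
is a non-zero multiple of $u$. Let $L$ be the larger of the numbers of hanging twigs in $C$ and in $D$. Let $a$ be the least size at which the multisets of limbs of $B$ and $B'$ differ. Since $C\not\cong D$,
\[a\leq\max(|C|,|D|)<K.\]
Let $\Delta_a$ be the sum of $U_E$ over the limbs of $B$ of size $a$, minus the same sum for $B'$. Put $\Delta_j=0$ for $j<a$. By \eqref{eq:logP},
\begin{equation}\label{eq:source}
\frac1{P_B}-\frac1{P_{B'}}=-\Delta_a+\cdots,\qquad \kappa_B-\kappa_{B'}=-U_B\Delta_a+\cdots,
\end{equation}
where the dots stand for terms of higher degree.

The limbs of an arm are the smaller arms on its side and the terminal segments of its hanging twigs. Since $B$ and $B'$ have the same twigs, the following facts hold.
\begin{itemize}
\item If exactly one of $B,B'$ is bare, then $a=1$.
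\item If neither is bare, then they have the same hanging twigs, and $a\geq4$.
\item For each size, their numbers of limbs that are paths differ by at most one.
\end{itemize}

\begin{lemma}\label{l:range}
Let $1\leq j\leq a$. Suppose that, for $0<i<j$, the tree $T$ has a right arm of size $K+i$ if and only if $T'$ does. Then $K+j<n-h$.
\end{lemma}
\begin{proof}
The tree $T$ has a right arm of size $n-K$ and $T'$ does not, so $K+j\leq n-K$. This suffices if $h<K$. If $h\geq K$, a longest twig and its spine vertex lie outside $B\cup D$ in $T$, and outside $C\cup B'$ in $T'$. Hence $n-h>K+\max(|C|,|D|)\geq K+a$.
\end{proof}

\begin{lemma}\label{l:sigma}
Let $1\leq j\leq a$, and suppose that a family of trees $Y$ with signs satisfies $\sum\pm U_Y=U_B\Delta_j$. Then it has equally many members of each sign. Put $\Sigma=\sum\pm S_Y$. If $j<a$, then $\Sigma=0$. If $j=a$, then:
\begin{enumerate}[(i)]
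\item $a\geq4$, and $B$ and $B'$ have equally many limbs of size $a$;
\item $\Sigma$ is divisible by $w^2$ but not by $w^3$;
\item $\deg_u\Sigma<a$ and $\deg_w\Sigma\leq L+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $\ev$, the left side becomes an integer multiple of $w$ and the right side an integer multiple of $w^2$. So both vanish, and applying $\delta$ gives $\Sigma=w\,\delta\Delta_j$.

Let $j=a$. Since $\ev(\Delta_a)=0$, we have $\Delta_a=U_E-U_{E'}$ for non-isomorphic limbs $E$ of $B$ and $E'$ of $B'$, both of size $a$. At least one of them is an arm, which proves (i). Also $\Sigma=w(S_E-S_{E'})$, and the terms $u^a$ cancel. It remains to show that $[w]S_E\neq[w]S_{E'}$ and that $E$ and $E'$ have at most $L$ leaves.

Suppose that both are arms. By the choice of $a$, the arms preceding them are isomorphic. So neither is bare, and both have at most $L$ leaves. Lemma \ref{l:sameprefix} gives $[w]S_E\neq[w]S_{E'}$.

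Suppose instead, by symmetry, that $E$ is an arm and $E'$ is a path. Then $E$ has more leaves than $E'$, so $[uw]S_E\neq[uw]S_{E'}$. If $E$ is not bare, it has at most $L$ leaves. Let $E=E_0^{(1)}$ be bare. Then $E_0$ is also a limb of $B'$ and $E$ is not, so the spine vertex after $E_0$ in $B'$ carries at least two twigs. In the present case $B$ and $B'$ have different hanging twigs and $a>1$, so both are bare. That spine vertex therefore lies in $D$, and again $E$ has at most $L$ leaves.
\end{proof}

The degree in $u$ of a rational function will mean the degree of its numerator minus that of its denominator.

\begin{lemma}\label{l:spider}
Let $E$ be a rooted tree of size $j$ whose children are $m\geq2$ paths, each rooted at an end. Let $\psi$ be a product of integer powers of $f_1,f_2,\dots$ with $\deg_u\psi=j$. Then $f_E\neq\psi$ and $\deg_u(f_E-\psi)\geq-1$.
\end{lemma}
\begin{proof}
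Put $\phi_k=f_k/(uf_{k-1})$. In powers of $1/u$, we have $\phi_1=1+wu^{-1}$ and $\phi_k=1+wu^{-k}-w^2u^{-k-1}+\cdots$ for $k\geq2$. There are integers $n_k$ with $\psi/r_E=\prod_k\phi_k^{n_k}$. On the other hand,
\[f_E/r_E=1+wu^{-j}-mw^2u^{-j-1}+\cdots.\]
If the two series agreed up to and including $u^{-j-1}$, we would get $n_k=0$ for $k<j$, then $n_j=1$, and then $n_{j+1}w-w^2=-mw^2$. This is false, because $m\geq2$.
\end{proof}

\begin{proposition}\label{p:slide}
Neither $B$ nor $B'$ is bare, and $a\geq4$. Moreover, $T$ has the left arm $B^{(1)}$ and the right arm $B'^{+}$, while $T'$ has the left arm $B^+$ and the right arm $B'^{(1)}$.
\end{proposition}
\begin{proof}
Let $j$ be the least positive integer such that $j=a$ or some arm has size $K+j$. By Lemma \ref{l:range}, Proposition \ref{p:arms}(i) and \eqref{eq:source}, the arms of size $K+j$ satisfy $\sum\pm U_Y=U_B\Delta_j$. So Lemma \ref{l:sigma} applies to them. There is at least one such arm, by part (ii) of that lemma if $j=a$. Hence there are two or four. The possible ones have the form
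\[Y_1=Bg_1,\quad Y_2=Dg_2\quad\text{in }T,\qquad Y_3=Cg_3,\quad Y_4=B'g_4\quad\text{in }T'.\]

\emph{Step 1: $j=1$.} Suppose that $j\geq2$. Then no $Y_i$ is bare. Since $a\geq2$, the arms $B$ and $B'$ have equally many hanging twigs, and at least $L$ of them. So each of $Y_1$ and $Y_4$, if present, has at least $L+2$ leaves. If neither is present, then $Y_2$ and $Y_3$ both are, and one of them has at least $L+2$ leaves. Since $\deg_w\Sigma\leq L+1$, we obtain
\begin{equation}\label{eq:tops}
\sum\pm\tp(Y_i)=0,
\end{equation}
where the sum is over those $Y_i$ present that have the most leaves.

Let $C$ and $D$ have $c$ and $d$ spine vertices. The trunks of $Y_1,Y_2,Y_3,Y_4$ have sizes $c+2$, $d+1$, $c+1$, $d+2$. The least trunk size in \eqref{eq:tops} must occur with both signs, and this forces $c=d$. It follows that $B$ and $B'$ have the same hanging twigs. Indeed, if both are bare, their trunks have the same size, so the twigs containing their roots have the same length.

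Split \eqref{eq:tops} into the terms from the pair $\{Y_1,Y_4\}$ and those from the pair $\{Y_2,Y_3\}$. By Lemma \ref{l:top}, the two sums satisfy $p(u)=u^ep(1/u)$ for different exponents $e$. They are negatives of each other, so both vanish. Thus one pair is present and consists of two trees with the same twigs.

The other pair is either absent or entirely present. In the second case, the trunk edges cancel in $[w]\Sigma=0$: those of $Y_1$ contribute $u^K+u^j$ more than those of $Y_3$, and the same holds for $Y_4$ and $Y_2$. By Lemma \ref{l:twigs}, the second pair also consists of two trees with the same twigs.

Each pair that is present therefore comes from $B$ and $B'$ by the same change at the root. Let $E$ be a root carrying the twigs $g_1$, and let $\psi=r_{Y_3}/r_B$. Lemma \ref{l:change} shows that $\Sigma$ is one of
\[\rho\,(f_E-1),\qquad \rho\,(1-\psi),\qquad \rho\,(f_E-\psi).\]
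The first two have degree at least $j$ in $u$, which contradicts Lemma \ref{l:sigma}.

The third is non-zero by Lemma \ref{l:spider}, so $j=a$ and $w^3$ does not divide $\Sigma$. Both $\rho$ and $f_E-\psi$ vanish at $w=0$, so $[w]\rho\neq0$. Since $S_B=S_{B'}$, equation \eqref{eq:root} gives
\[[w]\rho=\sum_{F\text{ limb of }B'}u^{|F|}-\sum_{F\text{ limb of }B}u^{|F|}.\]
By Lemma \ref{l:sigma}(i), this is divisible by $u^{a+1}$. So $\deg_u\rho\geq a+1$, and Lemma \ref{l:spider} gives $\deg_u\Sigma\geq a$. This again contradicts Lemma \ref{l:sigma}.

\emph{Step 2: the arms of size $K+1$.} Since $j=1$, Lemma \ref{l:sigma} gives $a>1$ and $\Sigma=0$. Now $Y_1=B^{(1)}$ and $Y_4=B'^{(1)}$, and $S_{B^{(1)}}-S_{B'^{(1)}}=\rho\,(f_1-1)\neq0$. So $Y_2$ or $Y_3$ is present. If $B$ and $B'$ were bare, the root of that arm would carry a single twig, which is not allowed. Hence neither is bare, they have the same hanging twigs, and $a\geq4$.

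If only $Y_2$ and $Y_3$ are present, they have the same twigs. Then $\Sigma=\rho\,(1-\psi)\neq0$, with $\psi$ as above, which is impossible.

If all four arms are present, then $Y_1$ and $Y_4$ have the same twigs. The trunk edges cancel in $[w]\Sigma$, so $Y_2$ and $Y_3$ have the same twigs by Lemma \ref{l:twigs}. Then $0=\Sigma=\rho\,(f_1-\psi)$. Thus $Y_3=B^+$ and $Y_2=B'^+$, as required.

\emph{Step 3: one side alone is impossible.} By symmetry, it remains to exclude the case in which only $Y_1$ and $Y_3$ are present. They then have the same twigs, so $Y_3=B^+$. By \eqref{eq:kappa}, $\kappa_{B^{(1)}}-\kappa_{B^+}=x_1U_{B^+}+\cdots$. Since $2<a$, Lemma \ref{l:range} and Proposition \ref{p:arms}(i) give
\[x_1U_{B^+}+\sum_{|Y|=K+2}\pm U_Y=0.\]
Under $\ev$, this says that $w^2$ is an integer multiple of $w$, which is absurd.
\end{proof}

\subsection{Proof of part (a)}

By Proposition \ref{p:slide}, the arms from size $K$ on begin like the four sequences
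\[B^{(i)}\ (i\geq0),\quad (B'^+)^{(i-1)}\ (i\geq1)\quad\text{in }T,\]
\[(B^+)^{(i-1)}\ (i\geq1),\quad B'^{(i)}\ (i\geq0)\quad\text{in }T'.\]
The members with index $i$ have size $K+i$. We show that these sequences can neither stop nor continue.

Let $j\geq2$ be least such that $j=a$ or one of the four members with index $j$ is not an arm on its side. Call such members \emph{missing}. Every arm of size between $K$ and $K+j$ belongs to one of the four sequences.

Let $\pi_i$ be the $U$-polynomial of the path of size $i$, with $\pi_0=1$. For $i\geq1$,
\begin{equation}\label{eq:dnc}
U_{B^{(i)}}-U_{(B^+)^{(i-1)}}=\pi_iU_B-x_1U_{B^{(i-1)}}.
\end{equation}
This is the deletion-near-contraction relation of \cite{ADOZ}. To check it, mark the first edge after $B$ in $B^{(i)}$ and the edge to the new leaf in $(B^+)^{(i-1)}$. The edge sets that contain the marked edge contribute equally to the two polynomials, and the others give the right side. Summing \eqref{eq:dnc} over $i$, we get
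\begin{equation}\label{eq:run}
\sum_{i\geq0}U_{B^{(i)}}-\frac1{1+x_1}\sum_{i\geq1}U_{(B^+)^{(i-1)}}=U_BQ,\qquad Q=\frac{\pi_0+\pi_1+\cdots}{1+x_1}.
\end{equation}
The same holds for $B'$.

In degrees less than $K$, we have $P_{B^{(i)}}=P_B$ and $P_{(B^+)^{(i-1)}}=(1+x_1)P_B$. By \eqref{eq:run}, the sum of $\pm\kappa_Y$ over the four infinite sequences therefore agrees with
\[U_BQ\Big(\frac1{P_B}-\frac1{P_{B'}}\Big)\]
in degrees less than $2K$. Since $j\leq a<K$, its component of degree $K+j$ is $-U_B\Delta_j$, by \eqref{eq:source}. For the actual arms, this component vanishes by Lemma \ref{l:range} and Proposition \ref{p:arms}(i). Hence
\[\sum_{Y\text{ missing}}\mp U_Y=U_B\Delta_j ,\]
and Lemma \ref{l:sigma} applies to the missing members. As before, there are two or four of them.

If there are two and they lie on the same side, then their numbers of leaves differ by one. So $[uw]\Sigma\neq0$, although $w^2$ divides $\Sigma$. In all other cases, Lemma \ref{l:change} shows that $\Sigma$ is, up to sign, one of
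\[\rho\,(f_j-1),\qquad \rho\,(f_1f_{j-1}-1),\qquad \rho\,(f_j-f_1f_{j-1})=\rho\,w\,(1-f_{j-1}).\]
Since $\rho$ is a non-zero multiple of $u$, each of these has degree at least $j$ in $u$. This contradicts Lemma \ref{l:sigma} and proves part (a). \qed

\subsection{Proof of part (b)}

Let $H$ have $h$ vertices, $t$ of which have no children, and put $q=h/t$. There is only one $H$-caterpillar of size $h+1$, and in all the others no spine vertex is a leaf. So we may assume that the number of leaves determines the number of copies of $H$. Then Proposition \ref{p:arms} applies to $T$ and $T'$.

Let $\chi_k$ be $1$ if $T$ has a left arm of size $k$, and $0$ otherwise. Define $\chi'_k$ from $T'$ in the same way. These sequences determine the trees, and they vanish unless $h<k<n-h$. By \eqref{eq:linear}, $\chi_k+\chi_{n-k}=\chi'_k+\chi'_{n-k}$. Put
\[\alpha_k=\chi_k-\chi'_{n-k},\qquad \beta_k=\chi_k-\chi'_k.\]
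Then $\alpha_{n-k}=-\alpha_k$ and $\beta_{n-k}=-\beta_k$. We must show that $\alpha=0$ or $\beta=0$. Direct expansion gives
\begin{equation}\label{eq:polar}
\chi_j\chi_k+\chi_{n-j}\chi_{n-k}-\chi'_j\chi'_k-\chi'_{n-j}\chi'_{n-k}=\alpha_j\beta_k+\alpha_k\beta_j .
\end{equation}
For $j=k$, this says that $\alpha_k\beta_k=0$. Let $\bar\alpha_k=\sum_{j\leq k}\alpha_j$ and $\bar\beta_k=\sum_{j\leq k}\beta_j$, and put
\[D_k=\bar\alpha_k\beta_k+\bar\beta_k\alpha_k=\bar\alpha_k\bar\beta_k-\bar\alpha_{k-1}\bar\beta_{k-1}.\]
A left arm of $T$ of size $k$ contains $(k-\sum_{j\leq k}\chi_j)/h$ copies of $H$. By \eqref{eq:polar}, the signed total number of copies of $H$ in the arms of size $k$ is $-D_k/h$.

We first show that $D_k=0$ for all $k$. As in \cite{AZ}, we use a coefficient that counts leaves. Let $h<k<n-h-1$, and take the coefficient of $x_1x_k$ in Proposition \ref{p:arms}(i). An arm with $\nu$ copies of $H$ contributes $-t\nu$ if it has size $k$. If it has size $k+1$, it contributes $t\nu$, plus one if there is an arm of size $k$ on the same side. No other arm contributes. Using \eqref{eq:polar}, we obtain
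\begin{equation}\label{eq:walk}
D_{k+1}-D_k=q\,(\alpha_k\beta_{k+1}+\alpha_{k+1}\beta_k).
\end{equation}

View $(\bar\alpha_k,\bar\beta_k)$ as a walk whose steps $(\alpha_k,\beta_k)$ are zero or unit coordinate vectors. Suppose that $k$ is least with $D_k\neq0$, so that $h+1<k<n-h$. Then $\bar\alpha_{k-1}\bar\beta_{k-1}=0$, and \eqref{eq:walk} gives $\bar\alpha_k\bar\beta_k=\pm q$. Equation \eqref{eq:walk} is unchanged if we negate $\alpha$ or $\beta$. So we may assume that
\begin{equation}\label{eq:invariant}
\bar\alpha_k>0,\quad\bar\beta_k>0,\quad \bar\alpha_k+\bar\beta_k>q,\quad (\alpha_k,\beta_k)\in\{(1,0),(0,1)\}.
\end{equation}

These conditions pass from $k$ to $k+1$ as long as \eqref{eq:walk} applies. By symmetry, suppose that $(\alpha_k,\beta_k)=(0,1)$, so that $D_k=\bar\alpha_k$. If $\alpha_{k+1}=0$, then \eqref{eq:walk} gives $\beta_{k+1}=1$. If $\alpha_{k+1}=-1$, it gives $\bar\alpha_k+\bar\beta_k=q$, which is excluded. So the next step is $(1,0)$ or $(0,1)$. Hence \eqref{eq:invariant} holds for $k=n-h-1$. But $\bar\alpha_{n-h-1}=\sum_j\alpha_j=0$. This contradiction shows that all $D_k$ vanish.

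Now take the coefficient of $w^2$ in Proposition \ref{p:arms}(ii). Write $f_H=u^h(1+w\mu+O(w^2))$, and let $\nu(Y)$ be the number of copies of $H$ in an arm $Y$. For $T$, the coefficient is
\[-\mu\sum_{Y\text{ arm}}\nu(Y)u^{-|Y|}+\sum_{j+k<n}\chi_j\chi_{n-k}u^{-j-k}.\]
The first sum is the same for $T'$, because all $D_k$ vanish. Comparing the second sums, with $y=1/u$, we get
\[\Big(\sum_k\alpha_ky^k\Big)\Big(\sum_k\beta_ky^k\Big)\equiv0\pmod{y^n}.\]
A similar product of prefix and suffix polynomials is used for string reconstruction in \cite{ADMOP}. By antisymmetry, each factor is zero or has a term of degree less than $n/2$. So one of them is zero, which proves part (b). \qed

\begin{corollary}\label{cor:unique}
Let $T$ be a subdivided caterpillar. Suppose either that all its twigs have the same length, or that it has no vertex of degree three and each end of its trunk carries a longest twig. Then every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$.
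\end{corollary}
\begin{proof}
By \cite{MMW}, trees with the same chromatic symmetric function have the same degree sequence and the same number of paths of each length. By Lemma \ref{l:top}, $T$ and $T'$ also have the same twigs and trunks of the same size $s$. This settles the case $s=1$.

Let $s\geq2$, and let $h$ be the largest twig length. Then $T$ contains a path with $s+2h$ vertices, and hence so does $T'$. Such a path meets at most two twigs, so it contains the whole trunk of $T'$. Thus $T'$ is a subdivided caterpillar. The result follows from part (a), or from part (b) with $H$ a path of size $h$ rooted at an end.
\end{proof}

\end{document}
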